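\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lk}{\mathbf{l}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\boldsymbol{\epsilon}}
\newcommand{\Ia}{I^{\mathfrak{a}}}
\newcommand{\Wa}{W^{\mathfrak{a}}}
\newcommand{\Lia}{\mathrm{Li}^{\mathfrak{a}}}
\DeclareMathOperator{\wt}{wt}

\title{Totally odd generators from alternating\\ multiple $T$-values}
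\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach an explicit integral combination of convergent alternating multiple $T$-values
to each index whose entries are odd and at least $3$.
We prove that every graded Hopf algebra retraction from level four to level one
sends these elements to a basis of the motivic multiple zeta values modulo $\zeta(2)$,
with depth matching the coradical filtration.
This is a weak, alternating form of a conjecture of Kaneko and Tsumura.
The conjecture itself is not settled here.
\end{abstract}

\section{Introduction}
Put
\[
\omega_0=\frac{dt}{t},\qquad \omega_+=\frac{2\,dt}{1-t^2},\qquad \omega_-=\frac{2\,dt}{1+t^2}.
\]
Let $\kk=(k_1,\dots,k_d)\in\Z_{>0}^d$ and $\ee=(\epsilon_1,\dots,\epsilon_d)\in\{+,-\}^d$
satisfy $(k_d,\epsilon_d)\ne(1,+)$.
The alternating multiple $T$-value (AM$T$V) is the iterated integral
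\[
T(\kk;\ee)=\int_0^1\omega_{\epsilon_1}\omega_0^{k_1-1}\cdots\omega_{\epsilon_d}\omega_0^{k_d-1},
\]
in which the leftmost form is integrated first.
Its weight is $\wt\kk=k_1+\dots+k_d$ and its depth is $d$.
Up to signs and notation, these numbers are those of Xu and Zhao (\cite{XZalt}).
If all the signs are $+$, we recover the multiple $T$-values (M$T$Vs)
of Kaneko and Tsumura (\cite{KT}).
If all the signs are $-$, we recover their multiple $\widetilde T$-values (\cite{KT4}).

Kaneko and Tsumura conjectured in \cite{KT} that every multiple zeta value (MZV)
lies in the $\Q$-span of the M$T$Vs, and also in the $\Q$-span of Hoffman's multiple $t$-values.
Murakami (\cite{Mur}) proved the statement for $t$-values by adapting Brown's proof (\cite{Bro})
of Hoffman's conjecture.
For $T$-values, Murakami and Xu--Zhao (\cite{XZram}) studied the opposite question
of which individual values are combinations of MZVs.
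To our knowledge, the conjecture is open, even if alternating signs are allowed.
One difficulty is that Brown's derivations destroy the parity pattern of a $T$-value,
so that his induction does not stay within the family.

Kaneko and Tsumura also conjectured that powers of $\pi^2$ times
the $t$-values with odd entries $\ge3$ form a basis of the space of MZVs.
These indices are natural for the following reason.
Let $\A^1$ and $\A$ be the rings of functions on the pro-unipotent motivic Galois groups of
$\Z$ and of $\Z[i,1/2]$, respectively.
By Deligne--Goncharov (\cite{DG}), there are compatible, non-canonical isomorphisms of graded Hopf algebras
\begin{equation}\label{eq:f}
\A^1\cong\Q\langle f_3,f_5,f_7,\dots\rangle\ \subset\ \Q\langle f_1,f_2,f_3,\dots\rangle\cong\A,
\end{equation}
and by \cite{Bro}, $\A^1$ is the algebra of motivic MZVs modulo $\zeta(2)$.
The words of length at most $d$ span the $d$-th step $C_d$ of the coradical filtration.
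One therefore looks for values of depth $d$ which account for the words $f_{k_1}\cdots f_{k_d}$.
The MZVs $\zeta(k_1,\dots,k_d)$ with odd entries $\ge3$ fail to do so,
because of the relations which come from cusp forms (\cite{GKZ}).

In this paper we define, for each such index $\kk$, an explicit $\Z$-linear combination $W(\kk)$
of AM$T$Vs of the same weight and depth as $\kk$.
It uses a single sign pattern in each depth, and no regularization.
We write $\Wa(\kk)\in\A$ for its motivic version.
By a \emph{retraction} we mean a homomorphism of graded Hopf algebras
$\rho\colon\A\to\A^1$ which is the identity on $\A^1$.
For example, any choice of \eqref{eq:f} gives the retraction which kills
the words containing $f_1$ or a letter of even weight.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\rho\colon\A\to\A^1$ be any retraction. For every $d\ge0$, the elements
\[
\rho\bigl(\Wa(k_1,\dots,k_r)\bigr)\qquad(0\le r\le d,\ \ k_1,\dots,k_r\ \text{odd and}\ \ge3)
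\]
form a $\Q$-basis of $C_d\A^1$.
In particular, every element of $\A^1$ is congruent modulo $\ker\rho$
to a $\Q$-linear combination of motivic AM$T$Vs.
\end{thm}

This falls short of the conjecture on $T$-values in two respects:
we use alternating signs, and we obtain a congruence modulo $\ker\rho$ instead of an equality.
On the other hand, the theorem holds in every weight and depth.

As in the work of Deligne (\cite{Del}), Glanois (\cite{Gla}) and Hirose (\cite{Hir}),
we compute the iterated coproduct on the graded pieces of the coradical filtration.
In level four, those authors show that the resulting matrix is invertible by a $2$-adic argument.
For our sign patterns no such argument is needed.
A generator of odd weight cannot merge two neighbouring letters $\omega_+$ and $\omega_-$.
If the signs alternate everywhere except at one place,
the coproduct is therefore forced to work outwards from that place.
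This leads to a closed product formula (Theorem~\ref{thm:product}),
which is triangular over $\Q$.

Section 2 defines the values $W(\kk)$, and Section 3 proves the product formula.
Section 4 relates this formula to the motivic coproduct.
Section 5 proves Theorem~\ref{thm:main}.
Section 6 extends the linear independence to certain indices containing $1$.

\section{Multiple $W$ values}
Let $d\ge1$ and $m=\lfloor d/2\rfloor$.
Let $\eta_1,\dots,\eta_m$ be the alternating sequence of signs with $\eta_m=-$.
We define a sign pattern $\ee^{(d)}$ and name the entries of $\zz=(z_1,\dots,z_d)$ as follows:
\[
\begin{array}{lll}
\ee^{(2m)}=(\eta_m,\dots,\eta_1,\eta_1,\dots,\eta_m), &&
\zz=(x_m,\dots,x_1,y_1,\dots,y_m),\\[2pt]
\ee^{(2m+1)}=(+,\eta_m,\dots,\eta_1,\eta_1,\dots,\eta_m), &&
\zz=(x_{m+1},x_m,\dots,x_1,y_1,\dots,y_m).
\end{array}
\]
The first patterns are $(+)$, $(-,-)$, $(+,-,-)$, $(-,+,+,-)$ and $(+,-,+,+,-)$.
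The number of minus signs is always even.
For $d\ge2$, the last sign is $-$, and deleting the pair $(\eta_1,\eta_1)$ leaves $\ee^{(d-2)}$.
Put
\[
a_j=(x_1+y_1)+\dots+(x_j+y_j)\qquad(1\le j\le m).
\]
Then $x_1,\dots,x_{d-m},a_1,\dots,a_m$ are coordinates on the polynomial ring $\Z[\zz]$.

For $1\le p\le d$, let $\nu_p\in\{0,1,2\}$ be the number of elements of
$\{p-1,p+1\}\cap\{1,\dots,d\}$.
We call an index $\kk=(k_1,\dots,k_d)$ \emph{good} if all its entries are odd
and $k_p\ge3$ for all odd $p$.
In particular, the indices of Theorem~\ref{thm:main} are good.
For a good index we put
\[
M_\kk=\prod_{j=1}^{d-m}x_j^{\,k_{2j-1}-1-\nu_{2j-1}}\ \prod_{j=1}^{m}a_j^{\,k_{2j}-1+\nu_{2j}}.
\]
The sum of the $\nu_p$ over odd $p$ and the sum over even $p$ are both $d-1$.
Hence this monomial has degree $\wt\kk-d$.

\begin{dfn}\label{dfn:W}
For a good index $\kk$ of depth $d$, the multiple $W$ value $W(\kk)$ is the coefficient of $M_\kk$ in
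\[
\sum_{\wt\lk=\wt\kk}T(\lk;\ee^{(d)})\prod_{p=1}^d(z_1+\dots+z_p)^{l_p-1},
\]
written in the coordinates $x_j,a_j$. Here $\lk$ runs over indices of depth $d$.
For the empty index we put $W(\varnothing)=1$.
\end{dfn}

All the integrals in this sum converge:
the last sign is $-$ if $d\ge2$, and $l_1\ge3$ if $d=1$.

\begin{exa}
We have $W(k)=T(k;+)$ and $W(k_1,k_2)=T(k_1-1,k_2+1;-,-)$.
In depth three, the partial sums of $\zz$ are $x_2$, $x_2+x_1$ and $x_2+a_1$, so that
\[
W(k_1,k_2,k_3)=\sum_{\wt\lk=\wt\kk}\binom{l_2-1}{k_1-2}\binom{l_3-1}{k_2+1}\,T(l_1,l_2,l_3;+,-,-).
\]
For instance, with the signs $(+,-,-)$ understood,
\[
W(3,3,3)=T(2,2,5)+2\,T(1,3,5)+5\,T(1,2,6).
\]
\end{exa}

\section{Evaluation on the patterns $\ee^{(d)}$}
This section is purely algebraic.
Let $V$ be the ring of functions $\mu_4\to\Q$ with the pointwise product,
and let $[\xi]\in V$ be the characteristic function of $\xi$. Put
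\[
v_+=[1]-[-1],\quad v_-=[i]-[-i],\quad u_+=[1]+[-1],\quad u_-=[i]+[-i].
\]
Then $v_\epsilon v_\epsilon=u_\epsilon$ and $u_\epsilon v_\epsilon=v_\epsilon$,
while the product of two of these functions with opposite subscripts is zero.
For $c,h\in V$, define $c*h\in V$ by
\[
(c*h)(\eta)=\sum_{\xi\in\mu_4}c(\xi/\eta)\,h(\xi).
\]
Let $\PP_d$ be the space of multilinear maps $V^d\to\Q[z_1,\dots,z_d]$, with $\PP_0=\Q$.
We write the value of $P\in\PP_d$ as $P(h_1,\dots,h_d;z_1,\dots,z_d)$.

\begin{dfn}\label{dfn:D}
For $n\ge1$ and $c\in V$, define $D_{n,c}\colon\PP_{d-1}\to\PP_d$ by
\begin{align*}
(D_{n,c}P)(h_1,\dots,h_d;\zz)
={}&\sum_{p=1}^{d-1}z_p^{n-1}\,P(\dots,(c*h_p)\,h_{p+1},\dots;\dots,z_p+z_{p+1},\dots)\\
&-\sum_{p=1}^{d-1}z_{p+1}^{n-1}\,P(\dots,h_p\,(c*h_{p+1}),\dots;\dots,z_p+z_{p+1},\dots)\\
&+(c*h_d)(1)\,z_d^{n-1}\,P(h_1,\dots,h_{d-1};z_1,\dots,z_{d-1}).
\end{align*}
In the two sums, the arguments in positions $p$ and $p+1$ are merged into one,
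and the others are unchanged.
\end{dfn}

For each odd $n\ge1$, fix a function $c_n\in V$ with $c_n(i)=c_n(-i)$.
We abbreviate $D_{n,c_n}$ to $D_n$ and put
\[
b_n=c_n(1)-c_n(-1),\qquad g_n=2c_n(i).
\]
Directly from the definition,
\[
c_n*v_\epsilon=b_nv_\epsilon,\qquad
c_n*u_\epsilon=\bigl(c_n(1)+c_n(-1)\bigr)u_\epsilon+g_nu_{-\epsilon}.
\]
Consequently,
\begin{gather}
(c_n*v_\epsilon)\,v_{-\epsilon}=0,\qquad (c_n*v_\epsilon)\,u_{-\epsilon}=0,\qquad (c_n*v_-)(1)=0,\label{eq:zero}\\
(c_n*v_\epsilon)\,v_\epsilon=b_nu_\epsilon,\qquad (c_n*u_\epsilon)\,v_{-\epsilon}=g_nv_{-\epsilon},\label{eq:merge}\\
(c_n*v_+)(1)=b_n,\qquad (c_n*u_-)(1)=g_n.\label{eq:end}
\end{gather}
Let $\vv^{(d)}=(v_{\epsilon_1},\dots,v_{\epsilon_d})$, where $(\epsilon_1,\dots,\epsilon_d)=\ee^{(d)}$.

\begin{lem}\label{lem:two}
Let $d\ge2$, let $n,n'$ be odd, and let $P\in\PP_{d-2}$. Then
\[
(D_nD_{n'}P)(\vv^{(d)};\zz)
=b_ng_{n'}\,(x_1^{n-1}-y_1^{n-1})\,a_1^{n'-1}
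\Bigl(P(\vv^{(d-2)};\zz^R)-P(\vv^{(d-2)};\zz^L)\Bigr).
\]
Here $\zz^R$ and $\zz^L$ are obtained from $\zz$ by deleting $x_1,y_1$
and then adding $a_1$ to $y_2$ and to $x_2$, respectively.
If $d\le3$, nothing is added in $\zz^R$. If $d=2$, the term with $\zz^L$ is omitted.
\end{lem}

\begin{proof}
Put $P'=D_{n'}P$ and expand $(D_nP')(\vv^{(d)};\zz)$ by Definition~\ref{dfn:D}.
The last entry of $\vv^{(d)}$ is $v_-$, and neighbouring entries have opposite signs
except for the pair $(v_{\eta_1},v_{\eta_1})$.
By \eqref{eq:zero}, only the two terms attached to this pair remain.
By \eqref{eq:merge}, their sum is
\[
b_n\,(x_1^{n-1}-y_1^{n-1})\,P'(\dots,u_{\eta_1},\dots;\dots,a_1,\dots).
\]
Now expand this value of $P'$ in the same way.
Any two neighbouring entries have opposite signs,
so by \eqref{eq:zero} only the terms containing $c_{n'}*u_{\eta_1}$ remain.

If $d\ge4$, the entry $u_{\eta_1}$ has the right neighbour $v_{-\eta_1}$.
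By \eqref{eq:merge}, the first sum contributes $g_{n'}a_1^{n'-1}P(\vv^{(d-2)};\zz^R)$.
If $d\le3$, then $u_{\eta_1}=u_-$ is the last entry.
By \eqref{eq:end}, the last term of Definition~\ref{dfn:D} contributes the same expression.
Finally, if $d\ge3$, the entry $u_{\eta_1}$ has the left neighbour $v_{-\eta_1}$,
and the second sum contributes $-g_{n'}a_1^{n'-1}P(\vv^{(d-2)};\zz^L)$.
\end{proof}

For a tuple $\nn=(n_1,\dots,n_d)$ of odd positive integers, put
\[
R_\nn=(D_{n_1}\cdots D_{n_d}1)(\vv^{(d)};\zz)\in\Q[x_1,\dots,x_{d-m},a_1,\dots,a_m].
\]
Let $\nabla_a$ be the difference operator $f(x)\mapsto f(x)-f(x+a)$.

\begin{thm}\label{thm:product}
We have
\[
R_\nn=\prod_{j=1}^{m}g_{n_{2j}}\,a_j^{\,n_{2j}-1}\ \cdot\
\prod_{j=1}^{d-m}b_{n_{2j-1}}\,\nabla_{a_{j-1}}\nabla_{-a_j}\bigl(x_j^{\,n_{2j-1}-1}\bigr).
\]
In the $j$-th factor of the second product, the operators act on the variable $x_j$.
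The operator $\nabla_{a_{j-1}}$ is omitted for $j=1$, and $\nabla_{-a_j}$ is omitted for $j=m+1$.
\end{thm}

\begin{proof}
The case $d=0$ is trivial, and the case $d=1$ is \eqref{eq:end}. Let $d\ge2$.
Since $n_1-1$ is even and $y_1=a_1-x_1$, we have
\[
x_1^{n_1-1}-y_1^{n_1-1}=\nabla_{-a_1}\bigl(x_1^{n_1-1}\bigr).
\]
Together with Lemma~\ref{lem:two}, this settles $d=2$.
For $d\ge3$, the coordinates attached to $\zz^R$ in depth $d-2$ are
$(x_2,x_3,\dots;a_2,a_3,\dots)$, and those attached to $\zz^L$ are
$(x_2+a_1,x_3,\dots;a_2,a_3,\dots)$.
Thus Lemma~\ref{lem:two} reads
\[
R_\nn=b_{n_1}g_{n_2}\,a_1^{n_2-1}\,\nabla_{-a_1}\bigl(x_1^{n_1-1}\bigr)\cdot
\nabla_{a_1}R_{(n_3,\dots,n_d)}(x_2,x_3,\dots;a_2,a_3,\dots),
\]
where $\nabla_{a_1}$ acts on $x_2$. The formula follows by induction on $d$.
\end{proof}

\begin{cor}\label{cor:triangular}
Let $\kk$ and $\nn$ be good indices of depth $d\ge1$, and let $r(\nn,\kk)$
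be the coefficient of $M_\kk$ in $R_\nn$. Put $s(\kk)=\sum_{p\ \mathrm{odd}}k_p$.
\begin{enumerate}
\item If $r(\nn,\kk)\ne0$, then $s(\kk)<s(\nn)$ or $\kk=\nn$.
\item We have
\[
r(\nn,\nn)=(-1)^{d-m-1}\prod_{p\ \mathrm{odd}}b_{n_p}\frac{(n_p-1)!}{(n_p-1-\nu_p)!}\ \prod_{p\ \mathrm{even}}g_{n_p}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The polynomial $\nabla_a(x^e)$ is $-eax^{e-1}$ plus terms of lower degree in $x$.
In Theorem~\ref{thm:product}, exactly $\nu_{2j-1}$ operators act on $x_j$,
and $a_j$ is the subscript, up to sign, of exactly $\nu_{2j}$ operators.
Moreover $n_{2j-1}-1\ge2\ge\nu_{2j-1}$.
Hence $R_\nn$ is the stated multiple of $M_\nn$ plus monomials
of smaller total degree in the variables $x_j$.
The total degree of $M_\kk$ in these variables is $s(\kk)-(d-m)-(d-1)$.
Both assertions follow.
\end{proof}

\section{Motivic setup}
In this section, we recall the facts we need on motivic iterated integrals,
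and identify the operators $D_{n,c}$ with the leading part of the motivic Galois action.

\subsection{Mixed Tate motives over $\Z$ or $\Z[i,1/2]$}
In \eqref{eq:f}, the letter $f_n$ has weight $n$, the product is the shuffle product,
and the coproduct is deconcatenation.
Let $U$ be the graded dual of $\A$, with the product $\sigma\sigma'=(\sigma\otimes\sigma')\circ\Delta$.
It is the enveloping algebra of the Lie algebra $\g$ of those functionals
which vanish on $1$ and on $(\A_{>0})^2$.
By \eqref{eq:f}, $C_d\A$ is the annihilator of $(U_{>0})^{d+1}$.
We define $U^1$ and $\g^1$ from $\A^1$ in the same way.
A retraction $\rho$ induces an algebra homomorphism $U^1\to U$, $\sigma\mapsto\sigma\circ\rho$,
which maps $\g^1$ into $\g$. In particular, $\rho(C_d\A)\subset C_d\A^1$.

\subsection{Motivic iterated integrals}
For $\alpha_0,\dots,\alpha_{n+1}\in\{0\}\cup\mu_4$, let
$\Ia(\alpha_0;\alpha_1,\dots,\alpha_n;\alpha_{n+1})\in\A_n$
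be the motivic iterated integral modulo $2\pi i$.
These elements satisfy the shuffle product and path composition formulas.
They are invariant under multiplying all the $\alpha_j$ by an element of $\mu_4$.
For $n\ge1$, they vanish if $\alpha_0=\alpha_{n+1}$ or if $\alpha_1=\dots=\alpha_n=0$.
Goncharov's formula (\cite[Theorem 1.2]{Gon}) states that
\begin{multline}\label{eq:gon}
\Delta\Ia(\alpha_0;\alpha_1,\dots,\alpha_n;\alpha_{n+1})\\
=\sum_{0=j_0<\dots<j_{k+1}=n+1}\ \prod_{q=0}^{k}
\Ia(\alpha_{j_q};\alpha_{j_q+1},\dots,\alpha_{j_{q+1}-1};\alpha_{j_{q+1}})
\otimes\Ia(\alpha_0;\alpha_{j_1},\dots,\alpha_{j_k};\alpha_{n+1}).
\end{multline}
See \cite{Gla,Hir} for accounts of these properties.

Put $\Lia_n(\xi)=-\Ia(0;\xi^{-1},\{0\}^{n-1};1)$.
By \cite[Th\'eor\`eme 6.8]{DG}, the $\Lia_n(\xi)$ with $\xi\in\mu_4$
span the primitive elements of $\A_n$, and they satisfy the inversion and distribution relations.
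For odd $n$, these give
\begin{equation}\label{eq:dist}
\begin{gathered}
\Lia_n(i)=\Lia_n(-i)=2^{-n}\,\Lia_n(-1)\ne0,\\
\Lia_n(-1)=(2^{1-n}-1)\,\Lia_n(1)\quad(n\ge3).
\end{gathered}
\end{equation}
For odd $n\ge3$, the element $\Lia_n(1)=\zeta^{\mathfrak a}(n)$ lies in $\A^1$
and is a nonzero multiple of $f_n$.

We allow elements of $V$ as inner letters of $\Ia$, by multilinearity.
The letter $[\xi]$ stands for the form $dt/(t-\xi)$.
Thus $v_+$ stands for $-\omega_+$ and $v_-$ stands for $i\omega_-$.
If $\ee$ has $d_+$ plus signs and an even number $d_-$ of minus signs,
the motivic version of $T(\lk;\ee)$ is therefore
\[
T^{\mathfrak a}(\lk;\ee)=(-1)^{d_++d_-/2}\,
\Ia(0;v_{\epsilon_1},\{0\}^{l_1-1},\dots,v_{\epsilon_d},\{0\}^{l_d-1};1)\in\A.
\]
We define $\Wa(\kk)$ by replacing $T$ with $T^{\mathfrak a}$ in Definition~\ref{dfn:W}.

\subsection{Infinitesimal action}
Let $E$ be the free associative $\Q$-algebra on the letters $e_0$ and $e_\xi$ $(\xi\in\mu_4)$.
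It is graded by the depth, which counts the letters other than $e_0$.
For $u\in U$, put
\[
\Phi(u)=\sum_{n\ge0}\ \sum_{\alpha_1,\dots,\alpha_n}
u\bigl(\Ia(0;\alpha_1,\dots,\alpha_n;1)\bigr)\,e_{\alpha_1}\cdots e_{\alpha_n}\in E.
\]
Let $\sigma\in\g$ be of weight $n$, and put $\psi=\Phi(\sigma)$.
By the shuffle product formula, $\psi$ is a Lie polynomial. It has no term of depth $0$.
For $\xi\in\mu_4$, let $\psi_\xi$ be obtained from $\psi$ by the substitution
$e_\alpha\mapsto e_{\xi\alpha}$, and put $\psi_0=0$.

Since $\sigma$ kills products, path composition shows that
$\sigma(\Ia(\alpha;w;\beta))$ is the coefficient of the word $w$ in $\psi_\beta-\psi_\alpha$.
When we apply $\sigma\otimes u$ to \eqref{eq:gon},
only the terms with exactly one factor of positive weight on the left survive.
We obtain the usual formula for the Ihara action:
\begin{equation}\label{eq:ihara}
\Phi(\sigma u)=\delta_\sigma\bigl(\Phi(u)\bigr)+\Phi(u)\,\psi,
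\end{equation}
where $\delta_\sigma$ is the derivation of $E$ with $\delta_\sigma(e_\alpha)=[\psi_\alpha,e_\alpha]$.

\begin{lem}\label{lem:depth}
A product of more than $d$ elements of $\g$ annihilates every integral $\Ia(0;w;1)$ of depth $d$.
In particular, $\Wa(\kk)\in C_d\A$ if $\kk$ has depth $d$.
\end{lem}

\begin{proof}
Both terms of \eqref{eq:ihara} raise the depth by at least one.
\end{proof}

Define $c_\sigma\in V$ by $c_\sigma(\xi)=-\sigma(\Lia_n(\xi^{-1}))$.

\begin{prop}\label{prop:action}
Let $\sigma_1,\dots,\sigma_d\in\g$ be of weights $n_1,\dots,n_d$, and let $h_1,\dots,h_d\in V$. Then
\begin{multline*}
\sum_{\lk}(\sigma_1\cdots\sigma_d)\bigl(\Ia(0;h_1,\{0\}^{l_1-1},\dots,h_d,\{0\}^{l_d-1};1)\bigr)
\prod_{p=1}^d(z_1+\dots+z_p)^{l_p-1}\\
=(D_{n_1,c_{\sigma_1}}\cdots D_{n_d,c_{\sigma_d}}1)(h_1,\dots,h_d;\zz).
\end{multline*}
\end{prop}

\begin{proof}
Let $\partial$ be the derivation $w\mapsto[w,e_0]$ of $E$.
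To $P\in\PP_d$ we attach the element $\langle P\rangle\in E$ obtained from
the polynomials $P([\xi_1],\dots,[\xi_d];\zz)$ by replacing
$z_1^{s_1}\cdots z_d^{s_d}$ with $(\partial^{s_1}e_{\xi_1})\cdots(\partial^{s_d}e_{\xi_d})$
and summing over $\xi_1,\dots,\xi_d$.

Let $\sigma\in\g$ have weight $n$.
The depth one part of $\psi=\Phi(\sigma)$ is a Lie polynomial,
and its coefficient of $e_\xi e_0^{n-1}$ is $c_\sigma(\xi)$.
Hence it equals $\sum_\xi c_\sigma(\xi)\,\partial^{n-1}e_\xi$.
Since $\delta_\sigma$ commutes with $\partial$, the depth two part of
$\delta_\sigma(\partial^se_\eta)$ is
\[
\sum_\xi c_\sigma(\xi/\eta)\,\partial^s\bigl((\partial^{n-1}e_\xi)\,e_\eta-e_\eta\,(\partial^{n-1}e_\xi)\bigr).
\]
On a product of two letters in positions $p$ and $p+1$,
the operator $\partial^s$ corresponds to multiplication by $(z_p+z_{p+1})^s$.
So $\delta_\sigma$ produces the two sums in Definition~\ref{dfn:D},
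and right multiplication by $\psi$ produces the last term.
By \eqref{eq:ihara} and induction, the depth $d$ part of $\Phi(\sigma_1\cdots\sigma_d)$
is $\langle P\rangle$ with $P=D_{n_1,c_{\sigma_1}}\cdots D_{n_d,c_{\sigma_d}}1$.

Finally, $\partial^se_\xi=\sum_j(-1)^j\binom sj e_0^je_\xi e_0^{s-j}$.
Hence the coefficient of $e_{\xi_1}e_0^{l_1-1}\cdots e_{\xi_d}e_0^{l_d-1}$ in $\langle P\rangle$
is the coefficient of $t_1^{l_1-1}\cdots t_d^{l_d-1}$ in
\[
P([\xi_1],\dots,[\xi_d];\,t_1,\,t_2-t_1,\dots,\,t_d-t_{d-1}).
\]
Substituting $t_p=z_1+\dots+z_p$ gives the assertion.
\end{proof}

\section{Proof of the main theorem}
Fix a retraction $\rho$.
For each odd $n\ge3$, choose $\tau_n\in\g^1$ of weight $n$ with $\tau_n(\zeta^{\mathfrak a}(n))=-1$,
and put $\theta_n=\tau_n\circ\rho\in\g$.
Let $\theta_1\in\g$ be the element of weight $1$ with $\theta_1(\Lia_1(i))=-1$.
By \eqref{eq:dist}, the functions $c_n=c_{\theta_n}$ satisfy $c_n(i)=c_n(-i)$.
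Thus Section 3 applies to them, with
\begin{equation}\label{eq:const}
b_n=2-2^{1-n},\qquad g_n=2^{1-n}(2^{1-n}-1)\qquad(n\ge3),\qquad\qquad g_1=2.
\end{equation}
All these constants are nonzero.
For a good index $\nn$, put $\theta_\nn=\theta_{n_1}\cdots\theta_{n_d}\in U$.

\begin{prop}\label{prop:detect}
Let $X=\sum_{\kk\in K}\lambda_\kk\Wa(\kk)$, where $K$ is a nonempty finite set of good indices
and all the $\lambda_\kk\in\Q$ are nonzero. Then $\theta_\nn(X)\ne0$ for some $\nn\in K$.
\end{prop}

\begin{proof}
Let $d$ be the largest depth occurring in $K$. The case $d=0$ is trivial, so assume $d\ge1$.
Among the elements of $K$ of depth $d$, choose $\nn$ with $s(\nn)$ minimal.
If $\kk\in K$ has depth less than $d$, then $\theta_\nn(\Wa(\kk))=0$ by Lemma~\ref{lem:depth}.
If $\kk$ has depth $d$, we apply Proposition~\ref{prop:action} with $(h_1,\dots,h_d)=\vv^{(d)}$
and take the coefficient of $M_\kk$. This gives
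\[
\theta_\nn\bigl(\Wa(\kk)\bigr)=\pm\,r(\nn,\kk).
\]
By Corollary~\ref{cor:triangular}(1) and the choice of $\nn$, this vanishes unless $\kk=\nn$.
By Corollary~\ref{cor:triangular}(2) and \eqref{eq:const}, we have $r(\nn,\nn)\ne0$;
note that $b_1$ does not occur, since $\nn$ is good.
Therefore $\theta_\nn(X)=\pm\lambda_\nn\,r(\nn,\nn)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all the entries of $\nn$ are at least $3$, then
$\theta_\nn=(\tau_{n_1}\cdots\tau_{n_d})\circ\rho$.
Hence Proposition~\ref{prop:detect} shows that the elements $\rho(\Wa(\kk))$,
for $\kk$ with odd entries $\ge3$, are linearly independent.
By Lemma~\ref{lem:depth}, those of depth at most $d$ lie in $C_d\A^1$.
In each weight, their number is the number of words of that weight
and of length at most $d$ in $f_3,f_5,\dots$.
By \eqref{eq:f}, this is the dimension of $C_d\A^1$ in that weight.
\end{proof}

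\begin{rem}
The retraction cannot be omitted for these particular elements.
If $\sigma\in\g$ has even weight, the inversion relation shows that $c_\sigma$ is a multiple of $v_-$.
Choose $\theta_2,\theta_4\in\g$ of weights $2$ and $4$ with $c_{\theta_2}=c_{\theta_4}=v_-$.
Since $v_-*v_-=2v_+$, we find
\[
(D_{4,v_-}D_{2,v_-}1)(v_-,v_-;x_1,y_1)=4x_1y_1^3=4x_1(a_1-x_1)^3.
\]
The coefficient of $M_{(3,3)}=x_1a_1^3$ is nonzero, so $\theta_4\theta_2$ does not annihilate $\Wa(3,3)$.
It does annihilate $\A^1$, because $\A^1_2=0$. Hence $\Wa(3,3)\notin\A^1$.
To pass from Theorem~\ref{thm:main} to an equality, one would have to cancel
the words containing $f_1$ or an even letter by means of other AM$T$Vs.
We do not know how to do this.
\end{rem}

\section{Multiple $W$ values with entries equal to $1$}
Proposition~\ref{prop:detect} also covers indices with the entry $1$ in even positions.
It gives the following statement, which does not involve a retraction.

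\begin{thm}
The elements $\Wa(\kk)$, where $\kk$ runs over all good indices, are linearly independent in $\A$.
For $N\ge4$, exactly $2^{\lfloor N/2\rfloor-2}$ of them have weight $N$.
\end{thm}

\begin{proof}
The first assertion is immediate from Proposition~\ref{prop:detect}.
The possible entries of a good index have generating series
$A=t^3/(1-t^2)$ in odd positions and $B=t/(1-t^2)$ in even positions.
Hence the good indices are counted by
\[
\frac{1+A}{1-AB}=\frac{(1-t^2)(1-t^2+t^3)}{1-2t^2}=1+t^3+\frac{t^4+t^5}{1-2t^2},
\]
which gives the second assertion.
\end{proof}

\end{document}
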